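# The round complexity of decentralized optimization with compressed communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the worst-case number of rounds that $n$ nodes need to minimize the average of their smooth objectives when the network has spectral gap $\rho$ and every message passes through a $\delta$-contractive compressor. We treat convex and strongly convex objectives with exact gradients, and nonconvex objectives with stochastic gradients. The lower bounds hold for zero-respecting algorithms. In the convex cases, the network and the compressor together cost a factor $1/(\delta\sqrt\rho)$, with no extra logarithm. In the stochastic nonconvex case, one specific logarithm is both necessary and sufficient. This is new even without compression. The main tool is a compressed gossip scheme that gossips the momentum of the compressed signal.

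## 1. Model and results

### 1.1 Model

The network is a connected graph on $n$ nodes. It comes with a symmetric matrix $\Lambda$, supported on the edges and the diagonal, such that
$$\rho\,\Pi\preceq\Lambda\preceq\Pi,\qquad \Pi=I-\mathbf 1\mathbf 1^\top/n .$$
For a symmetric doubly stochastic mixing matrix $W$, take $\Lambda=(I-W)/2$ and $\rho=(1-\lambda_2(W))/2$.

A compressor $\mathcal C$ may be biased and random. Conditionally on the past, it satisfies
$$\mathbb E\|\mathcal C(v)-v\|^2\le(1-\delta)\|v\|^2,\qquad 0<\delta\le 1 .$$

In one **round**, each node may make one oracle query and broadcast one vector $\mathcal C(v)$. Both are chosen using what the node knows at the start of the round. The sender and its neighbors all see the message. Throughout, put
$$\tau=\frac1{\delta\sqrt\rho}.$$

Node $i$ holds an $L$-smooth function $f_i:\mathbb R^d\to\mathbb R$. Let $f=\frac1n\sum_i f_i$ and $f^*=\inf f$. All nodes start at $0$, and $\frac1n\sum_i\|\nabla f_i(0)\|^2\le\zeta^2$. No other bound on heterogeneity is assumed. The problem parameters are known, and node $i$ outputs a point $\hat x_i$.

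We consider three problems.

- **Convex (cvx).** Each $f_i$ is convex, gradients are exact, and $f$ has a minimizer with $\|x^*\|\le R$. The goal is $\frac1n\sum_i\mathbb Ef(\hat x_i)-f^*\le\varepsilon$, where $\varepsilon\le LR^2$.
- **Strongly convex (sc).** In addition, $f$ is $\mu$-strongly convex, and $\varepsilon\le\mu R^2/2$. The individual $f_i$ need not be strongly convex.
- **Stochastic nonconvex (nc).** Here $f(0)-f^*\le\Delta$. Given the past, the stochastic gradients are unbiased, independent across nodes, and have variance at most $\sigma^2$. The goal is $\frac1n\sum_i\mathbb E\|\nabla f(\hat x_i)\|^2\le\varepsilon^2$, where $\varepsilon^2\le L\Delta$.

Put $\zeta_0=LR$ in the first two problems and $\zeta_0=\sqrt{L\Delta}$ in the third.

An algorithm is **zero-respecting** if each node's queries, compressor inputs and output are supported on coordinates that were nonzero in some oracle answer or message the node has seen. This is the standard class for lower bounds in this area, and it contains our algorithms.

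### 1.2 Results

**Theorem 1 (averaging).** Suppose node $i$ holds $x_i$, and let $\bar x$ be the mean. For each integer $j\ge1$, in $260\,\tau j$ rounds the nodes can compute vectors $\hat x_i$ whose mean is exactly $\bar x$ and which satisfy
$$\mathbb E\sum_i\|\hat x_i-\bar x\|^2\le4^{-j}\sum_i\|x_i\|^2 .$$

Define
$$T_{\rm cvx}=\tau\sqrt{\frac{LR^2}{\varepsilon}},\qquad T_{\rm sc}=\tau\sqrt{\frac L\mu}\,\log\frac{\mu R^2}{\varepsilon},$$
$$T_{\rm nc}=\frac{L\Delta}{\varepsilon^2}\left[\frac{\sigma^2}{n\varepsilon^2}+\tau\log\Big(2+\frac{\delta\rho\,\sigma^2}{\varepsilon^2}\Big)\right].$$

**Theorem 2 (upper bounds).** On every network and with every compressor, each problem $\bullet\in\{{\rm cvx},{\rm sc},{\rm nc}\}$ can be solved in
$$O\big(T_\bullet+\tau\log(2+\zeta/\zeta_0)\big)$$
rounds. In the two convex problems each node evaluates $O(T_\bullet/\tau)$ gradients, the same order as Nesterov's method on one machine.

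**Theorem 3 (lower bounds).** There is an absolute constant $c>0$ with the following property. Let $n^{-2}\le\rho\le c$ and $0<\delta\le1$. Assume

- $\varepsilon\le cLR^2$ for cvx;
- $\mu\le cL$ and $\varepsilon\le c\mu R^2$ for sc;
- $\varepsilon^2\le cL\Delta$ for nc.

Then there are an $n$-node network, a compressor, and an instance of suitable dimension with $\zeta\le\zeta_0$, on which every zero-respecting algorithm needs at least $cT_\bullet$ rounds.

All hidden constants are absolute. When $\zeta\le\zeta_0$, the start-up term in Theorem 2 is absorbed by $T_\bullet$, so the two theorems match.

**Transient time.** Fix $L,\Delta,\sigma$ and put $u=\sigma^2/(n\tau\varepsilon^2)$. The bracket in $T_{\rm nc}$ equals $\tau[u+\log(2+un\sqrt\rho)]$. Its first term takes over at $u\asymp\log(2+n\sqrt\rho)$. So the optimal number of rounds before the centralized rate takes over is
$$\Theta\!\left(\frac{n\log^2(2+n\sqrt\rho)}{\delta^2\rho}\right).$$

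### 1.3 The best previous results

**Compressed averaging.** CHOCO-Gossip [2] needs $O(\delta^{-1}\rho^{-2}\log\frac1\varepsilon)$ rounds. Toghani and Uribe [3] obtained acceleration for nearly lossless compressors. The best bound known to us is $O(\tau\log\frac1\rho\log\frac1\varepsilon)$, for the Ascent-gossip of Yang et al. [4]. That method reduces the relative compression error to $O(\rho^2)$ in every Chebyshev step. Theorem 1 shows that constant relative error suffices, and removes the factor $\log\frac1\rho$.

**Convex problems.** Without compression, the optimal strongly convex rate is due to Scaman et al. [8] and Kovalev et al. [9]. With contractive compression, the guarantees known to us are not accelerated. An example is $\tilde O(L/\mu+\delta^{-2}\rho^{-1})$ for COLD [5], as summarized in [6].

**Nonconvex problems with compression.** MoTEF [6] needs
$$O\Big(L\Delta\Big[\frac{\sigma^2}{n\varepsilon^4}+\frac{\sigma}{\delta\rho^{5/2}\varepsilon^3}+\frac1{\delta\rho^3\varepsilon^2}\Big]\Big)$$
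rounds. CED-EF [7] improves the dominant term of the transient time to $n^3/(\delta^4\rho^4)$. Improving the dependence on $\rho$ is left open in [6] and again in the conclusion of [4]. Theorems 2 and 3 settle this question, including the logarithms.

**Nonconvex problems without compression.** Lu and De Sa [10] and Yuan et al. [11] proved the lower bound $\Omega\big(\frac{L\Delta}{\varepsilon^2}[\frac{\sigma^2}{n\varepsilon^2}+\rho^{-1/2}]\big)$. Their algorithms DeTAG and MG-DSGD match it up to logarithmic factors. Setting $\delta=1$ in our theorems shows that this lower bound is not tight in general, and identifies the missing factor.

### 1.4 The idea, and what is borrowed

Huang, Pu and Nedić [1] observed that accelerated gossip should be fed the *momentum* of a noisy signal. A moving average with weight $1-\beta\lesssim\sqrt\rho$ damps the noise enough to cancel the amplification caused by the network recursion. They applied this to gradient noise, with exact communication.

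Our scheme has a similar effect on compression noise. The matrix $\Lambda$ acts only on a moving average of the compressed copies, and neighbors track that average exactly. Compression noise is biased and depends on the state, so we control it by an energy inequality.

We use the following known ideas:

- public copies [2] and repeated compression [12];
- the three-sequence form of Nesterov's method [16] (see [15] for acceleration with error feedback in the server setting);
- Bregman divergences to control accelerated gradient tracking [13, 14];
- alternating chains [8, 10] and erasure compressors [12, 18];
- probabilistic zero-chains [20], which were studied on networks in [21];
- expanders with subdivided edges (see [17] and the note cited there), which were previously used for deterministic problems with nonuniform smoothness.

### 1.5 Scope

Optimality refers to rounds, in the worst case over networks and compressors with the given parameters. We make no claim about bit complexity or about stochastic convex problems. Unlike [1], our algorithms have inner loops, and every inner round and sample is counted.

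The nonconvex algorithm uses a shallow spanning forest, fixed in advance from the graph alone. Without the forest, the same proof gives a pure gossip method, with $\delta\sqrt\rho$ in place of $\delta\rho$ inside the logarithm.

## 2. Momentum gossip

Rows of $X\in\mathbb R^{n\times d}$ belong to nodes, and $\bar x$ is their mean. We use the normalized norm $\|X\|^2=\frac1n\sum_i\|x_i\|^2$ and its inner product. For a random vector or matrix, write $\|X\|_{\mathbb E}=(\mathbb E\|X\|^2)^{1/2}$. All second moments below are finite, by induction over rounds.

Sans-serif capitals denote Euclidean norms of finite scalar sequences. We pass from termwise inequalities to inequalities between these norms by the triangle inequality.

**Repeated compression [12].** To send $v$, set $q=0$ and repeat $q\leftarrow q+\mathcal C(v-q)$ for $\lceil4/\delta\rceil$ rounds. Call the result $Q(v)$. Since $e^{-4}<1/25$,
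$$\|v-Q(v)\|_{\mathbb E}\le\tfrac15\|v\|_{\mathbb E},\qquad \|Q(v)\|_{\mathbb E}\le\tfrac65\|v\|_{\mathbb E}. \tag{1}$$
We apply $Q$ to matrices row by row.

**Split matrices.** A matrix is *public* if row $i$ is known to node $i$ and its neighbors. A *split matrix* is a pair $X=(P,U)$, where $P$ is public and row $i$ of $U$ is known to node $i$. Means, norms and gradients of $X$ refer to its value $P+U$. Define
$$[X]=\|\Pi P\|_{\mathbb E}+\|U\|_{\mathbb E}.$$
This is a seminorm, and $\|\Pi X\|_{\mathbb E}\le[X]$.

Linear combinations of split matrices are formed componentwise and need no communication. A locally computed matrix $G$ is identified with $(0,G)$, so $[G]=\|G\|_{\mathbb E}$.

**Procedure ${\rm Mix}(P,U)$.** Let
$$N=\Big\lceil\frac{50}{\sqrt\rho}\Big\rceil,\quad a_k=\frac{k+1}{18},\quad A_k=\sum_{t<k}a_t=\frac{k(k+1)}{36},\quad \theta_k=\frac{a_k}{A_{k+1}}=\frac2{k+2}.$$
Send $q=Q(U)$. Set $U_0=U-q$ and $Z_0=\hat Z_0=M_0=P+q$. For $k=0,\dots,N-1$, compute
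$$\begin{aligned}
Y_k&=(1-\theta_k)M_k+\theta_k\hat Z_k,\\
Z_{k+1}&=Z_k-a_k\Lambda Y_k,\\
\hat Z_{k+1}&=\hat Z_k+Q(Z_{k+1}-\hat Z_k),\\
M_{k+1}&=(1-\theta_k)M_k+\theta_k\hat Z_{k+1}.
\end{aligned}$$
Return
$$P'=M_N,\qquad U'=U_0+\sum_{k<N}\frac{a_k}{A_N}(Z_{k+1}-\hat Z_{k+1}).$$

The copies $\hat Z_k$, their momentum $M_k$, and $Y_k$ are public. Hence each node can compute its row of $\Lambda Y_k$.

**Lemma 4.** Mix uses at most $260\tau$ rounds, preserves the mean exactly, and satisfies $[{\rm Mix}(X)]\le\frac12[X]$.

*Proof.* The cost is $(N+1)\lceil4/\delta\rceil\le260\tau$.

Since $M_N=\sum_{k<N}\frac{a_k}{A_N}\hat Z_{k+1}$, the output has value $U_0+\sum_{k<N}\frac{a_k}{A_N}Z_{k+1}$. Every $Z_k$ has the same mean as $Z_0$, so the mean is preserved.

Put $D_k=a_k\Lambda Y_k$ and $E_k=Z_k-\hat Z_k$. Let $\mathsf D$ and $\mathsf E$ be the norms of $(\|D_k\|_{\mathbb E})_{k<N}$ and $(\|E_{k+1}\|_{\mathbb E})_{k<N}$. At step $k$, the input to $Q$ is $E_k-D_k$ and its error is $E_{k+1}$. Since $E_0=0$, (1) gives $\mathsf E\le\frac15(\mathsf E+\mathsf D)$, that is,
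$$\mathsf E\le\mathsf D/4. \tag{2}$$

Let $\phi(X)=\frac12\langle X,\Lambda X\rangle$. Its linearization at $Y_k$ is $\varphi_k(X)=\langle\Lambda Y_k,X\rangle-\phi(Y_k)$, and
$$\varphi_k(X)\le\phi(X)\le\varphi_k(X)+\tfrac12\|X-Y_k\|^2 .$$
We have $M_{k+1}-Y_k=\theta_k(E_k-E_{k+1}-D_k)$ and $A_{k+1}\theta_k^2\le1/9$. The last inequality is where the momentum weight cancels the amplification. Using also $\phi(Y_k)\ge0$, we get
$$A_{k+1}\phi(M_{k+1})\le A_k\phi(M_k)+\langle D_k,\hat Z_{k+1}\rangle+\tfrac1{18}\|E_k-E_{k+1}-D_k\|^2 .$$
Since $D_k=\Pi Z_k-\Pi Z_{k+1}$,
$$\langle D_k,\hat Z_{k+1}\rangle=\tfrac12\|\Pi Z_k\|^2-\tfrac12\|\Pi Z_{k+1}\|^2-\tfrac12\|D_k\|^2-\langle D_k,E_{k+1}\rangle .$$

Put $p=\|\Pi Z_0\|_{\mathbb E}$. Sum over $k$, take expectations, and use Cauchy–Schwarz and (2):
$$A_N\,\mathbb E\phi(M_N)\le\tfrac12p^2-\tfrac12\mathsf D^2+\mathsf D\mathsf E+\tfrac1{18}(\mathsf D+2\mathsf E)^2\le\tfrac12p^2-\tfrac18\mathsf D^2 .$$
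Thus $\mathsf D\le2p$ and $\mathsf E\le p/2$. Since $\phi(X)\ge\frac\rho2\|\Pi X\|^2$, we also get
$$\|\Pi M_N\|_{\mathbb E}\le\frac{6p}{N\sqrt\rho}\le0.12\,p .$$

The weights $a_k/A_N$ sum to one and are at most $2/(N+1)$. By convexity,
$$\|U'-U_0\|_{\mathbb E}^2\le\frac{2\mathsf E^2}{N+1}\le(0.1\,p)^2 .$$
Finally, (1) gives $p\le\frac65[X]$ and $\|U_0\|_{\mathbb E}\le\frac15[X]$. Therefore $[{\rm Mix}(X)]\le(0.22\cdot1.2+0.2)[X]\le\frac12[X]$. ∎

Write ${\rm Mix}^j$ for $j$ successive calls. Applying ${\rm Mix}^j$ to $(0,X)$ proves Theorem 1.

## 3. Convex upper bounds

Let $\nabla F(X)$ be the matrix with rows $\nabla f_i(x_i)$. A *state* is a pair of split matrices $(X,S)$ such that $S$ and $\nabla F(X)$ have the same mean. Define
$$\mathcal E=L[X]^2+[S]^2/L,\qquad \mathcal L=\mathbb Ef(\bar x)-f^*+\mathcal E .$$
By smoothness, $\frac1n\sum_i\mathbb Ef(x_i)-f^*\le\mathcal L$.

**An epoch of length $K$.** Set $X_0=Y_0=X$, $S_{-1}=S$ and $G_{-1}=\nabla F(X)$. For $k=0,\dots,K-1$, compute
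$$\begin{aligned}
G_k&=\nabla F(Y_k),\\
S_k&={\rm Mix}^4(S_{k-1}+G_k-G_{k-1}),\\
X_{k+1}&={\rm Mix}^4\big(Y_k-S_k/(2L)\big),\\
Y_{k+1}&=X_{k+1}+\tfrac k{k+3}(X_{k+1}-X_k).
\end{aligned}$$
Return $(X_K,\;S_{K-1}+\nabla F(X_K)-G_{K-1})$. Mix preserves means, so $\bar s_k=\bar g_k$ and the output is again a state.

**Lemma 5.** For an absolute constant $C\ge1$,
$$\mathcal L_{\rm out}\le\frac{C}{K^2}\big(L\|\bar x_0-x^*\|_{\mathbb E}^2+\mathcal E_{\rm in}\big).$$

*Proof.* **Step 1: the means.** Put $t_k=(k+2)/2$, $z_0=\bar x_0$ and $z_{k+1}=z_k-t_k\bar g_k/(2L)$. We have $\bar x_{k+1}=\bar y_k-\bar g_k/(2L)$. By induction,
$$t_k\bar y_k=(t_k-1)\bar x_k+z_k,\qquad t_k\bar x_{k+1}=(t_k-1)\bar x_k+z_{k+1}.$$

Define the affine function $\varphi_k(u)=\frac1n\sum_i[f_i(y_{i,k})+\langle\nabla f_i(y_{i,k}),u-y_{i,k}\rangle]$, whose gradient is $\bar g_k$. Convexity and smoothness of each $f_i$ give
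$$\tfrac1{2L}\|\nabla F(\mathbf 1u^\top)-G_k\|^2\le f(u)-\varphi_k(u)\le\tfrac L2\big(\|u-\bar y_k\|^2+\|\Pi Y_k\|^2\big). \tag{3}$$

Let $b_k$ and $b_k'$ be the values of $f-\varphi_k$ at $\bar x_k$ and at $\bar x_{k+1}$. Let $r_k=f(\bar x_k)-f^*$. Since $\varphi_k$ is affine and $\varphi_k(x^*)\le f^*$,
$$t_k^2(r_{k+1}-b_k')\le t_k(t_k-1)(r_k-b_k)+t_k\langle\bar g_k,z_{k+1}-x^*\rangle .$$
The last term equals
$$L\|z_k-x^*\|^2-L\|z_{k+1}-x^*\|^2-t_k^2\|\bar g_k\|^2/(4L).$$
By (3), $2b_k'\le\|\bar g_k\|^2/(4L)+L\|\Pi Y_k\|^2$. Add $t_k^2$ times this inequality and sum over $k$, using $t_0=1$ and $t_k(t_k-1)\le t_{k-1}^2$. This gives
$$t_{K-1}^2\,\mathbb Er_K+B\le L\|\bar x_0-x^*\|_{\mathbb E}^2+L\mathsf Y^2, \tag{4}$$
where
$$B=\sum_{k<K}\mathbb E\big[t_k(t_k-1)b_k+t_k^2b_k'\big],\qquad \mathsf Y^2=\sum_{k<K}t_k^2[Y_k]^2 .$$

**Step 2: the network errors.** Let $\mathsf G,\mathsf S,\mathsf X$ be the norms, over $0\le k<K$, of
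$$t_k\|G_k-G_{k-1}\|_{\mathbb E},\qquad t_k[S_k],\qquad t_k[X_{k+1}].$$
We have $G_0=G_{-1}$. For $k\ge1$, (3) gives $\|G_k-G_{k-1}\|^2\le4L(b_k+b_{k-1}')$. Also $t_k^2\le3t_k(t_k-1)$ and $t_k\le\frac32t_{k-1}$ for $k\ge1$. Hence
$$\mathsf G^2\le12LB .$$

Lemma 4 gives
$$\mathsf S\le\tfrac1{16}\big([S_{-1}]+\tfrac32\mathsf S+\mathsf G\big),\qquad \mathsf X\le\tfrac1{16}\big(\mathsf Y+\mathsf S/(2L)\big).$$
Next, $Y_0=X_0$ and $Y_1=X_1$. For $k\ge2$ we have $[Y_k]\le2[X_k]+[X_{k-1}]$ and $t_k\le2t_{k-2}$. So $\mathsf Y\le[X_0]+5\mathsf X$. Solving these three inequalities gives
$$\mathsf S\le\frac{[S_{-1}]+\mathsf G}{14},\qquad \mathsf Y\le\frac32[X_0]+\frac{[S_{-1}]+\mathsf G}{56L}.$$
Therefore $L\mathsf Y^2\le7\mathcal E_{\rm in}+B/2$.

Substitute this into (4). Both $t_{K-1}^2\mathbb Er_K$ and $B$ are $O(L\|\bar x_0-x^*\|_{\mathbb E}^2+\mathcal E_{\rm in})$. By the inequalities above, so are $\mathsf S^2/L$ and $L\mathsf X^2$.

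**Step 3: the output.** We have $[X_K]\le\mathsf X/t_{K-1}$. By (3),
$$[S_{\rm out}]\le[S_{K-1}]+L[X_K]+\sqrt{2L\,\mathbb Eb'_{K-1}}\le\frac{\mathsf S+L\mathsf X+\sqrt{2LB}}{t_{K-1}} .$$
Since $t_{K-1}\ge K/2$, the lemma follows. ∎

**Proof of Theorem 2 for cvx and sc.** Start from $X=(0,0)$ and $S={\rm Mix}^j(\nabla F(0))$, with $j=\lceil\log_2(1+\zeta/\zeta_0)\rceil$. Then $\mathcal E\le LR^2$.

For cvx, one epoch with $K=\lceil\sqrt{2CLR^2/\varepsilon}\,\rceil$ suffices.

For sc, run epochs of length $K=\lceil\sqrt{4CL/\mu}\,\rceil$. The first epoch gives $\mathcal L\le\mu R^2/2$. Strong convexity gives $L\|\bar x-x^*\|_{\mathbb E}^2+\mathcal E\le(2L/\mu)\mathcal L$, so every later epoch halves $\mathcal L$.

Each epoch costs $O(K\tau)$ rounds and $O(K)$ gradients per node. ∎

## 4. The stochastic nonconvex upper bound

To obtain the sharp logarithm, we first average the noise within small clusters.

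### 4.1 Local pooling

Let $\ell=\min\{n,\lceil\rho^{-1/2}\rceil\}$. Choose a maximal set of roots at pairwise distance greater than $2\ell$, and grow a breadth-first spanning forest from them. Each tree has depth at most $2\ell$. It contains the ball of radius $\ell$ around its root, so it has at least $\ell$ nodes.

Let $\mathcal T_i$ be the tree containing node $i$. Let $J$ be the orthogonal projection that replaces each row by the mean over its tree.

Node $i$ keeps two buffers $u_i,v_i$ and an output $h_i$. They start at zero and persist between calls. In one *pooling step*, all nodes simultaneously send $Q(u_i)$ and $Q(v_i)$ and subtract these from their buffers. Then:

- $Q(u_i)$ is added to the parent's $u$-buffer, or to $v_i$ if $i$ is a root;
- $Q(v_i)$ is added to $h_i$ and to each child's $v$-buffer.

The procedure receives inputs $G_0,G_1,\dots$, and we put $G_{-1}=0$. In the call ${\rm Pool}_{j_k}(G_k)$, node $i$ first adds $(g_{i,k}-g_{i,k-1})/|\mathcal T_i|$ to $u_i$. The nodes then perform $9\ell+4+j_k$ pooling steps and return the matrix $H_k$ with rows $h_i$. For $j_k\ge1$ this costs $O(\tau j_k)$ rounds.

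**Lemma 6.** There are numbers $\psi_k\ge\|H_k-JG_k\|_{\mathbb E}$, with $\psi_{-1}=0$, such that
$$\psi_k\le2^{-j_k}\big(\psi_{k-1}+\ell^{-1/2}\|G_k-G_{k-1}\|_{\mathbb E}\big).$$

*Proof.* Fix $i$. Let $\mathcal U_i$ consist of all $u$-buffers in $\mathcal T_i$ and all $v$-buffers on the path from the root to $i$, including both ends.

Each buffer in $\mathcal U_i$ feeds exactly one member of $\mathcal U_i\cup\{h_i\}$, and no other buffer feeds this set. Hence pooling steps preserve the identity
$$(JG_k)_i-h_i=\sum_{y\in\mathcal U_i}y .$$

Let $d(y)\le4\ell+2$ be the number of transfers from $y$ to $h_i$. Define
$$\psi^{(i)}=\sum_{y\in\mathcal U_i}4^{d(y)}\|y\|_{\mathbb E}.$$
By (1), one pooling step multiplies $\psi^{(i)}$ by at most $\frac15+\frac65\cdot\frac14=\frac12$.

Let $\psi$ be the root mean square of the $\psi^{(i)}$, and let $\psi_k$ be its value after call $k$. The identity gives $\|H_k-JG_k\|_{\mathbb E}\le\psi_k$. By Jensen's inequality, a new input increases $\psi$ by at most $4^{4\ell+2}\|G_k-G_{k-1}\|_{\mathbb E}$. The claim follows from $2^{-(9\ell+4)}4^{4\ell+2}=2^{-\ell}\le\ell^{-1/2}$. ∎

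### 4.2 The algorithm and its analysis

Put $V=\sigma^2/\varepsilon^2$ and
$$K=\Big\lceil\frac{81L\Delta}{\varepsilon^2}\Big\rceil,\quad b=\Big\lceil\frac{36V}n+\tau\Big\rceil,\quad \nu=\frac{\sigma}{\sqrt{b\ell}},\quad \bar\nu=\frac\sigma{\sqrt{bn}} .$$
Let $j=\lceil\log_2(32+96\nu/\varepsilon)\rceil$ and $\gamma=2^{-j}\le1/32$. Set $j_0=j+\lceil\log_2(1+\zeta/\zeta_0)\rceil$, and $j_k=j$ for $k\ge1$.

Start with $X_0,S_{-1},H_{-1}$ all zero. For $k=0,\dots,K-1$, let row $i$ of $G_k$ be the mean of $b$ stochastic gradients at $x_{i,k}$, and compute
$$\begin{aligned}
H_k&={\rm Pool}_{j_k}(G_k),\\
S_k&={\rm Mix}^{j_k}(S_{k-1}+H_k-H_{k-1}),\\
X_{k+1}&={\rm Mix}(X_k-S_k/L).
\end{aligned}$$
Node $i$ outputs $x_{i,k}$ for a uniformly random $k<K$.

**Proof of Theorem 2 for nc.**

**Step 1: network errors.** The noise $\Xi_k=G_k-\nabla F(X_k)$ satisfies
$$\ell^{-1/2}\|\Xi_k\|_{\mathbb E}\le\nu,\qquad \|J\Xi_k\|_{\mathbb E}\le\nu,\qquad \|\bar\xi_k\|_{\mathbb E}\le\bar\nu .$$

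For $k\ge1$, put $w_k=L\|X_k-X_{k-1}\|_{\mathbb E}+2\nu$. This bounds both $\ell^{-1/2}\|G_k-G_{k-1}\|_{\mathbb E}$ and $\|J(G_k-G_{k-1})\|_{\mathbb E}$. For $k=0$, both quantities are at most $\zeta+\nu$. Put $w_0=\sqrt{L\Delta}+2\nu$, so that $2^{-j_0}(\zeta+\nu)\le\gamma w_0$.

Lemmas 4 and 6 now give, for all $k\ge0$,
$$\begin{aligned}
\psi_k&\le\gamma(\psi_{k-1}+w_k),\\
[S_k]&\le\gamma([S_{k-1}]+w_k+\psi_k+\psi_{k-1}),\\
L[X_{k+1}]&\le\tfrac12(L[X_k]+[S_k]).
\end{aligned}$$
Let $\mathsf W,\mathsf P,\mathsf S,\mathsf X$ be the norms of $w_k,\psi_k,[S_k],[X_k]$ over $0\le k<K$. Then
$$\mathsf P\le2\gamma\mathsf W,\qquad L\mathsf X\le\mathsf S\le2\gamma(\mathsf W+2\mathsf P)\le3\gamma\mathsf W. \tag{5}$$

**Step 2: descent.** Mix preserves means, so $\bar x_{k+1}=\bar x_k-\bar h_k/L$. Put $e_k=\bar h_k-\nabla f(\bar x_k)$. Then $\|e_k\|_{\mathbb E}\le\psi_k+\bar\nu+L[X_k]$, and smoothness gives
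$$f(\bar x_{k+1})\le f(\bar x_k)-\tfrac1{2L}\|\nabla f(\bar x_k)\|^2+\tfrac1{2L}\|e_k\|^2 .$$
Let $\mathsf E$ and $\mathsf N$ be the norms of $\|e_k\|_{\mathbb E}$ and $\|\nabla f(\bar x_k)\|_{\mathbb E}$ over $k<K$. We obtain
$$\mathsf E\le5\gamma\mathsf W+\bar\nu\sqrt K,\qquad \mathsf N\le\sqrt{2L\Delta}+\mathsf E. \tag{6}$$

**Step 3: bounding $\mathsf W$.** We have $L\|X_k-X_{k-1}\|_{\mathbb E}\le L[X_k]+L[X_{k-1}]+\|\bar h_{k-1}\|_{\mathbb E}$. By (5) and (6),
$$\begin{aligned}
\mathsf W&\le\sqrt{L\Delta}+2\nu\sqrt K+2L\mathsf X+\mathsf N+\mathsf E\\
&\le3\sqrt{L\Delta}+2(\nu+\bar\nu)\sqrt K+16\gamma\mathsf W .
\end{aligned}$$
Thus $\mathsf W\le6\sqrt{L\Delta}+4(\nu+\bar\nu)\sqrt K$. Using (5) and (6) once more,
$$\Big(\frac1n\sum_i\mathbb E\|\nabla f(\hat x_i)\|^2\Big)^{1/2}\le\frac{\mathsf N+L\mathsf X}{\sqrt K}\le3\sqrt{\frac{L\Delta}K}+32\gamma\nu+2\bar\nu .$$
Each of the three terms is at most $\varepsilon/3$.

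**Step 4: cost.** Iteration $k$ takes $b+O(\tau j_k)$ rounds. The ratio $\nu^2/\varepsilon^2=V/(b\ell)$ is at most $1/36$ if $\ell=n$, and at most $\delta\rho V$ otherwise. Hence $j=O(\log(2+\delta\rho V))$. Summing over $k$ gives the stated bound. ∎

For the pure gossip variant of Section 1.5, take $H_k=G_k$, $J=I$, $\ell=1$ and $\psi_k=0$.

## 5. Lower bounds

### 5.1 The network

We use the following standard fact. There is $\lambda_0>0$ such that, for every even $n_0\ge4$, some cubic graph on $n_0$ vertices has Laplacian spectral gap at least $\lambda_0$. For large $n_0$, random cubic graphs have this property [22]. For the finitely many remaining sizes, take any connected cubic graph.

Let $s=8\lfloor c_0/\sqrt\rho\rfloor$, where $c_0\le1/48$ is a small absolute constant, and assume $\rho\le c_0^2$. Then $s\ge8$, $s\asymp\rho^{-1/2}$ and $n\ge6s$.

Take the largest even $n_0$ with $n_0(3s-1)/2\le n$, so that $n_0\ge4$. Replace each edge of the cubic graph by a path with $s$ edges. Fewer than $3s$ nodes remain, and there are at least six paths. We can therefore lengthen the paths, each to at most $2s$ edges, to obtain exactly $n$ nodes. Call the original vertices *branch nodes*.

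**Spectral gap.** For $x\in\mathbb R^n$, let $\mathcal D=\sum_{uv}(x_u-x_v)^2$, summed over edges. Let $\mathcal D_e$ be the part of this sum on path $e$. Any two nodes of $e$ satisfy $(x_u-x_v)^2\le2s\mathcal D_e$. If $a$ is the mean of $x$ over the branch nodes, it follows that
$$\sum_{u\ \rm branch}(x_u-a)^2\le2s\mathcal D/\lambda_0 .$$
Each path $e$ has at most $3s$ nodes. Comparing them with one endpoint $u(e)$ gives
$$\sum_v(x_v-a)^2\le\sum_e3s\big[2(x_{u(e)}-a)^2+4s\mathcal D_e\big]\le(36/\lambda_0+12)s^2\mathcal D .$$
The maximum degree is three. So, for small enough $c_0$, the graph Laplacian divided by six is a valid $\Lambda$.

**Two distant sets.** Let $\mathcal A$ be the nodes within distance $s/8$ of a branch node. Let $\mathcal B$ be the nodes at distance at least $s/4$ from all branch nodes. Each path has at least $s/4$ interior nodes in each set, and $n$ is at most $2s$ times the number of paths. Hence
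$$|\mathcal A|,|\mathcal B|\ge n/8,\qquad {\rm dist}(\mathcal A,\mathcal B)\ge s/8 .$$

**The compressor.** Let $\mathcal C(v)=v$ with probability $\delta$ and $\mathcal C(v)=0$ otherwise, independently across nodes and rounds.

### 5.2 How fast coordinates spread

Let ${\rm prog}(x)$ be the largest index of a nonzero coordinate of $x$, with ${\rm prog}(0)=0$. A node's *progress* is the largest value of prog among the vectors it has seen.

We use oracles whose answer at $x$ has prog at most ${\rm prog}(x)+1$. When equality holds, we say that the query *discovers* that coordinate.

**Lemma 7.** Let $m\ge2$, and fix a node $i$ and a zero-respecting algorithm. In each case below, the probability that $i$ has progress at least $m$ after $T$ rounds is at most $1/2$.

(a) Odd coordinates can be discovered only in $\mathcal A$, even coordinates only in $\mathcal B$, and $T\le(m-1)s/(144\delta)$.

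(b) A discovery at node $v$ in round $t$ requires a coin $\omega_{v,t}\sim{\rm Bernoulli}(p)$ to equal one. These coins are independent of each other and of the compressor, and
$$T\le\max\Big\{\frac m{2np},\ \frac{ms}{3\delta}\ln\frac{\delta}{8ps^2}\Big\}.$$

*Proof.* Consider the first round in which $i$ has progress at least $m$. Either $i$ discovered coordinate $m$ in that round, or it received a message from a neighbor that reached progress at least $m$ earlier. Trace these first times backwards until a discovery is reached. Then repeat from the discovering node with $m-1$, and so on.

This produces a *route*. For each $k=1,\dots,m$, the route has a discovery of coordinate $k$ at some node $v_k$. This is followed by successful transmissions along a self-avoiding, possibly empty, path from $v_k$ to $v_{k+1}$, where $v_{m+1}=i$. All these actions occur in strictly increasing rounds.

(a) The route has at least $h=(m-1)s/8$ transmissions. The last $h$ of them form a walk ending at $i$. There are at most $3^h$ such walks and $\binom Th$ choices of rounds. So the probability is at most
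$$3^h\binom Th\delta^h\le(3e\delta T/h)^h\le1/2 .$$

(b) At least $m$ of the $nT$ coins must equal one. Markov's inequality handles the case $T\le m/(2np)$.

For the other case, fix the $m$ paths of a route, with $r$ edges in total. Perform each action at the first possible round after the preceding action. The resulting earliest completion time is a sum of independent geometric variables, $m$ with parameter $p$ and $r$ with parameter $\delta$.

A geometric variable $\Gamma\ge1$ with parameter $q$ satisfies
$$\mathbb Ee^{-\lambda\Gamma}=\frac q{e^\lambda-1+q}\le\frac q{q+\lambda}.$$
Take $\lambda=3\delta/s$. The route can be completed by time $T$ with probability at most
$$e^{\lambda T}(p/\lambda)^m(1+3/s)^{-r}.$$

Branch nodes are at least $s$ apart. So, for an integer $a\ge0$ and a length $r'$ with $as\le r'<(a+1)s$, at most $3\cdot2^{a+1}$ self-avoiding paths of length $r'$ end at a given node. Also $(1+3/s)^s\ge4$. The sum of $(1+3/s)^{-r'}$ over all self-avoiding paths ending at a given node is therefore at most
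$$s\sum_{a\ge0}3\cdot2^{a+1}4^{-a}=12s .$$
Choose the $m$ paths backwards from $i$. The union bound gives probability at most
$$e^{3\delta T/s}(4ps^2/\delta)^m\le2^{-m}.\qquad\blacksquare$$

Below, a *chain* is a sum of links in which link $k$ depends only on $x_{k-1}$ and $x_k$. To *split* a chain, give each node of $\mathcal A$ the odd links multiplied by $n/|\mathcal A|$. Give each node of $\mathcal B$ the even links multiplied by $n/|\mathcal B|$, and give the other nodes zero. The average over nodes is the original chain, and both multipliers are at most eight.

### 5.3 Proof of Theorem 3 for nc

We use the chain of Carmon et al. [19]:
$$F_m(x)=-\Psi(1)\Phi(x_1)+\sum_{k=2}^m\big[\Psi(-x_{k-1})\Phi(-x_k)-\Psi(x_{k-1})\Phi(x_k)\big].$$
Here $\Phi(t)=\sqrt e\int_{-\infty}^te^{-u^2/2}\,du$. The function $\Psi(t)$ equals $\exp(1-(2t-1)^{-2})$ for $t>1/2$ and is zero otherwise.

The following facts are proved in [19]; see also [20, Lemma 2].

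- $F_m(0)-\inf F_m\le12m$.
- $\|\nabla F_m(x)\|_\infty\le23$ for all $x$.
- $\|\nabla F_m(x)\|>1$ whenever $x_m=0$.

The functions $\Psi,\Phi$ and their first two derivatives are bounded, and links of equal parity use disjoint coordinates. So, for an absolute constant $c_1$, both $F_m$ and the local functions obtained by splitting it are $c_1$-smooth. For $k\ge2$, link $k$ has zero gradient when $x_{k-1}=0$. Hence a query raises prog by at most one, and only link $k$ can discover coordinate $k$.

Set
$$m=\Big\lfloor\frac{L\Delta}{48c_1\varepsilon^2}\Big\rfloor,\qquad f(x)=\frac{4c_1\varepsilon^2}{L}F_m\Big(\frac{Lx}{2c_1\varepsilon}\Big).$$
For small $c$ we have $m\ge2$. The function $f$ and its split parts are $L$-smooth, and $f(0)-f^*\le\Delta$. Moreover, $\|\nabla f(x)\|>2\varepsilon$ whenever $x_m=0$. So whenever Lemma 7 applies, every node has $\mathbb E\|\nabla f(\hat x_i)\|^2\ge2\varepsilon^2$.

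We use two instances. Both have $\zeta=O(\varepsilon)$, which is at most $\zeta_0$ for small $c$.

*Instance 1.* Split $f$ and use exact gradients. Lemma 7(a) shows that $\Omega(m\tau)$ rounds are needed.

*Instance 2.* Take $f_i=f$ for all $i$. The oracle returns $\nabla f(x)$ with coordinate ${\rm prog}(x)+1$, if it exists, multiplied by $\omega_{i,t}/p$. Choose $1/p=1+V/46^2$, where $V=\sigma^2/\varepsilon^2$. This oracle is unbiased, and its variance is at most $(46\varepsilon)^2(1/p-1)=\sigma^2$. Lemma 7(b) shows that
$$\Omega\big(m\max\{V/n,\ \tau\ln(c_2\delta\rho V)\}\big)$$
rounds are needed, for an absolute constant $c_2>0$.

Take whichever instance gives the larger bound. Since $\max\{1,\ln(c_2u)\}=\Omega(\log(2+u))$ for $u\ge0$, this bound is $\Omega(T_{\rm nc})$. ∎

### 5.4 Proof of Theorem 3 for sc and cvx

Assume $L\ge65\mu$ and $\mu R^2\ge200\varepsilon$. Put $\alpha=(L-\mu)/16\ge4\mu$, and let $q\in(0,1)$ solve $\alpha(1-q)^2=\mu q$. Then $1-q\le\sqrt{\mu/\alpha}\le\frac12$, so $q\ge e^{-2\sqrt{\mu/\alpha}}$. Set
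$$m=1+\Big\lfloor\frac14\sqrt{\frac\alpha\mu}\,\ln\frac{\mu R^2}{16\varepsilon}\Big\rfloor\ge2,\qquad d=2m .$$

For a constant $x_0>0$, define
$$f(x)=\frac\mu2\|x\|^2+\frac\alpha2\sum_{k=1}^d(x_{k-1}-x_k)^2+\frac\alpha2(1-q)x_d^2 .$$
Direct substitution shows that the minimizer is $x_k^*=x_0q^k$. Choose $x_0$ so that $\|x^*\|=R$.

Treat the last term as link $d+1$, split the chain, and give every node the term $\frac\mu2\|x\|^2$. Each $f_i$ is then $\mu$-strongly convex, with smoothness constant at most $\mu+16\alpha=L$. Since $R\ge qx_0\ge x_0/2$, we have $\zeta\le8\alpha x_0\le LR$.

If ${\rm prog}(x)<m$, then
$$f(x)-f^*\ge\frac\mu2\sum_{k=m}^d(x_k^*)^2\ge\frac\mu4q^{2(m-1)}R^2\ge4\varepsilon .$$
By Lemma 7(a), expected error at most $\varepsilon$ requires more than $(m-1)s/(144\delta)=\Omega(T_{\rm sc})$ rounds.

For cvx, use the same instance with $\mu=200\varepsilon/R^2$. This gives $\Omega(T_{\rm cvx})$. ∎

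## References

1. K. Huang, S. Pu, A. Nedić. An accelerated distributed stochastic gradient method with momentum. arXiv:2402.09714.
2. A. Koloskova, S. Stich, M. Jaggi. Decentralized stochastic optimization and gossip algorithms with compressed communication. ICML 2019.
3. M. T. Toghani, C. Uribe. Scalable average consensus with compressed communications. ACC 2022.
4. S. Yang, W. Yang, W. Jiang, Y. Wan, L. Zhang. Optimal regret for communication-efficient decentralized online learning. arXiv:2610.38334.
5. J. Zhang, K. You, L. Xie. Innovation compression for communication-efficient distributed optimization with linear convergence. IEEE Trans. Automat. Control, 2023.
6. R. Islamov, Y. Gao, S. Stich. Towards faster decentralized stochastic optimization with communication compression. ICLR 2025.
7. S. Alghunaim, K. Yuan. CED-EF: Compressed exact diffusion with error feedback for multi-agent learning. arXiv:2608.23013.
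8. K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, L. Massoulié. Optimal algorithms for smooth and strongly convex distributed optimization in networks. ICML 2017.
9. D. Kovalev, A. Salim, P. Richtárik. Optimal and practical algorithms for smooth and strongly convex decentralized optimization. NeurIPS 2020.
10. Y. Lu, C. De Sa. Optimal complexity in decentralized training. ICML 2021.
11. K. Yuan, X. Huang, Y. Chen, X. Zhang, Y. Zhang, P. Pan. Revisiting optimal convergence rate for smooth and non-convex stochastic decentralized optimization. NeurIPS 2022.
12. X. Huang, Y. Chen, W. Yin, K. Yuan. Lower bounds and nearly optimal algorithms in distributed learning with communication compression. NeurIPS 2022.
13. Z. Song, L. Shi, S. Pu, M. Yan. Optimal gradient tracking for decentralized optimization. Math. Program., 2024.
14. H. Li, Z. Lin. Accelerated gradient tracking over time-varying graphs for decentralized optimization. JMLR, 2024.
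15. X. Qian, P. Richtárik, T. Zhang. Error compensated distributed SGD can be accelerated. NeurIPS 2021.
16. A. Auslender, M. Teboulle. Interior gradient and proximal methods for convex and conic optimization. SIAM J. Optim., 2006.
17. D. Yarmoshik, M. Klimenko. A communication complexity lower bound for nonuniformly convex consensus optimization. arXiv:2606.12675.
18. S. Yang, W. Yang, W. Jiang, L. Zhang. Distributed online convex optimization with efficient communication: improved algorithm and lower bounds. arXiv:2601.04907.
19. Y. Carmon, J. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. Math. Program., 2020.
20. Y. Arjevani, Y. Carmon, J. Duchi, D. Foster, N. Srebro, B. Woodworth. Lower bounds for non-convex stochastic optimization. Math. Program., 2023.
21. A. Tyurin, P. Richtárik. On the optimal time complexities in decentralized stochastic asynchronous optimization. NeurIPS 2024.
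22. J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. Mem. Amer. Math. Soc., 2008.
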